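\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Zeros of loop weights and tensor products]{Zeros of loop weights and tensor products for quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mansuy's theorem that the Drinfeld coproduct defines an integrable module on the tensor product of a loop highest weight module and a loop lowest weight module over a quantum toroidal algebra of type $A$. The poles of the currents are located by following the zeros of the loop weights. Neither the theory of $q$-characters nor the classification of $\U_q(\hat{sl}_2)$-modules is needed. As applications we recover the vector representation and the extremal loop weight modules given by its generic tensor products.
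\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum toroidal algebra $\U_q(sl_{n+1}^{tor})$ of Ginzburg, Kapranov and Vasserot \cite{GKV} carries the Drinfeld coproduct $\Delta_D$. This map is given by infinite sums, so it does not act on every tensor product of representations. Mansuy \cite[Theorem 3.1]{M} showed that it does act on
$$V(e^{s\Lambda_\ell}Y_{\ell,a}^{s})\otimes V(e^{-s\Lambda_0}Y_{0,b}^{-s})$$
when $a/b\notin q^{-2-d_\ell-\NN}$, where $d_\ell$ is the distance between the nodes $0$ and $\ell$. The first factor is a simple loop highest weight module and the second is a simple loop lowest weight module. This theorem is the basis of his construction of extremal loop weight modules, the toroidal analogues \cite{H3} of Kashiwara's extremal weight modules \cite{K}.

The difficulty is to locate the poles of the currents on each factor. In \cite{M} the currents are written as exponential polynomials following \cite{H2}. The bases of the exponentials are expressed through the monomials of the $q$-character, and a lower bound for the spectral parameters in these monomials is quoted from the theory of $q$-characters. Bounds of this kind go back to Frenkel and Mukhin \cite[Section 6]{FM}, and rest on the classification and the $q$-characters of the simple finite-dimensional $\U_q(\hat{sl}_2)$-modules. For Yangians of finite type, Gautam and Wendlandt \cite{GW} compute the poles exactly by means of Baxter polynomials.

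We locate the poles directly from the defining relations (Proposition \ref{cone}). A lowering operator with parameter $c$ multiplies a loop weight by a factor which has a pole at the parameter $cq^{-2}$. If $c$ is the lowest parameter that occurs, a zero must cancel this pole. The zeros are controlled by a simple induction, and this confines $c$. The only facts about the toroidal algebra that we quote are the integrability of the simple modules and the multiplicativity of the formal coproduct (Theorems \ref{integ} and \ref{coprod}). Both are also used in \cite{M}.

The two lemmas which accompany this argument are essentially known, and we include their short proofs. The rationality of the currents in Lemma \ref{shift} is due to Beck and Kac \cite[Section 6]{BK} and Hernandez \cite{H2}. The shift of loop weights in that lemma is due to Mukhin and Young \cite[Section 3.3]{MY} and Young \cite[Section 3]{Y}. Lemma \ref{crit} is a form of the criterion of Gautam and Toledano Laredo \cite[Section 4]{GTL}, with a resultant in place of their contour integrals. Arguing with an extreme spectral parameter is an idea familiar from \cite{FM}. What we have not found in the literature is the direct proof of Proposition \ref{cone}.

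We also shorten the proofs of the two principal applications in \cite{M}. The vector representation of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} is found inside the tensor product by an induction which replaces the appendix of \cite{M}. Its generic tensor products are then shown to be extremal loop weight modules \cite[Theorem 4.2]{M}, without the symmetric function identity used there.

Section 2 fixes the notation and states the two quoted results. The main theorem is proved in Section 3.1, and the vector representation is obtained in Section 3.2. Section 4 treats tensor products of vector representations. Section 5 records the generality in which the proof holds.

\section{Background}

\subsection{Cartan matrix}
Let $n\geq 2$ and $I=\ZZ/(n+1)\ZZ$. An integer used as a node is read modulo $n+1$. Let $C$ be the Cartan matrix of type $A_n^{(1)}$, with Cartan subalgebra $\Hlie$, simple coroots $h_i$, simple roots $\alpha_i$ and fundamental weights $\Lambda_i$. We write $d(i,j)$ for the distance in the Dynkin diagram, and $d_\ell=d(0,\ell)$. The set $\NN$ contains $0$. The number $q\in\CC^*$ is not a root of unity, and a logarithm of $q$ is fixed. Put
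$$[m]_q=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad \delta(z)=\sum_{r\in\ZZ}z^r,\qquad \psi(z)=\frac{q-q^{-1}z}{1-z}.$$
We say that a rational function of $z$ has a zero, a pole or a value \emph{over} $c\in\CC^*$ if it has it at $z=c^{-1}$. Thus $\psi(cz)$ has its pole over $c$ and its zero over $cq^{-2}$.

\subsection{Quantum toroidal algebra}
The algebra $\U=\U_q(sl_{n+1}^{tor})$ is generated by elements $x_{i,r}^\pm$ ($i\in I$, $r\in\ZZ$) and by a commutative subalgebra $\U_q(\hat\Hlie)$. The latter is generated by elements $k_h$ ($h\in\Hlie$) and $h_{i,m}$ ($m\neq0$), with $k_hk_{h'}=k_{h+h'}$ and $k_0=1$. Set $k_i=k_{h_i}$, $x_i^\pm(z)=\sum_r x_{i,r}^\pm z^r$ and
$$\phi_i^\pm(z)=\sum_{r\in\ZZ}\phi^\pm_{i,r}z^r=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m\geq1}h_{i,\pm m}z^{\pm m}\Big).$$
The relations are
\begin{gather}
k_hx_{i,r}^\pm k_{-h}=q^{\pm\alpha_i(h)}x_{i,r}^\pm,\qquad
[h_{j,m},x_{i,r}^\pm]=\pm\frac{[mC_{ij}]_q}{m}\,x_{i,r+m}^\pm,\label{hx}\\
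(q-q^{-1})[x_{i,r}^+,x_{j,r'}^-]=\delta_{i,j}(\phi^+_{i,r+r'}-\phi^-_{i,r+r'}),\label{xx}\\
(w-q^{\pm C_{ij}}z)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm C_{ij}}w-z)\,x_j^\pm(w)x_i^\pm(z),\label{quad}
\end{gather}
together with the quantum Serre relations \cite[Section 2.3]{H2}.\footnote{In \cite{M} the variables in the scalar factors of \eqref{quad} are interchanged by a misprint. The representations written there satisfy \eqref{quad}.} They are preserved by the involution
$$\omega:\quad x_i^\pm(z)\mapsto x_i^\mp(z^{-1}),\qquad \phi_i^\pm(z)\mapsto\phi_i^\mp(z^{-1}),\qquad k_h\mapsto k_{-h}.$$

Let $\U_i$ be the subalgebra generated by $\U_q(\hat\Hlie)$ and the $x_{i,r}^\pm$, $r\in\ZZ$. The vertical subalgebra $\U^{v,j}$ is generated by the $x_{i,r}^\pm$, $h_{i,m}$ and the rational powers of $k_i$, for $i\neq j$.

\subsection{Representations}
A module is \emph{integrable} if it is the sum of its weight spaces and the $x_{i,0}^\pm$ act locally nilpotently.

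Let $H$ be the subalgebra generated by the $k_j^{\pm1}$ and the $h_{j,m}$ with $m>0$. A character of $H$ is recorded by the tuple $\gamma=(\gamma_j(z))_{j\in I}$ of its values on the series $\phi_j^+(z)$. A finite-dimensional $H$-module $M$ is the direct sum of its generalized eigenspaces $M_\gamma$. The $\gamma$ with $M_\gamma\neq0$ are its \emph{$\ell$-weights}.

Tuples are multiplied componentwise. In the notation of \cite{FR}, $Y_{i,c}$ has $i$-th component $\psi(cqz)$ and all other components $1$, while
\begin{equation}\label{root}
(A_{i,c}^{-1})_j=\frac{q^{-C_{ij}}-cz}{1-q^{-C_{ij}}cz}
=q^{-C_{ij}}\exp\Big(-(q-q^{-1})\sum_{m\geq1}\frac{[mC_{ij}]_q}{m}c^mz^m\Big).
\end{equation}
This function is $1$ if $C_{ij}=0$. Otherwise it has its zero over $cq^{C_{ij}}$ and its pole over $cq^{-C_{ij}}$.

For $\ell\in I$, $s\geq1$ and $a\in\CC^*$, let $V(e^{s\Lambda_\ell}Y_{\ell,a}^s)$ be the simple module generated by a vector $v$ of weight $s\Lambda_\ell$ such that, for all $j$,
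$$x_j^+(z)v=0,\qquad \phi_j^\pm(z)v=\psi(aqz)^{s\delta_{j,\ell}}v.$$
The rational function is expanded at $0$ for $\phi^+$ and at $\infty$ for $\phi^-$. By \eqref{hx} and \eqref{xx}, this module is spanned by the vectors $x^-_{j_1,r_1}\cdots x^-_{j_k,r_k}v$.

\begin{thm}[\cite{Mi,N}, {\cite[Theorem 4.9]{H1}}]\label{integ}
The weight spaces $V_\mu$ of $V=V(e^{s\Lambda_\ell}Y_{\ell,a}^s)$ are finite-dimensional. For each $\mu$ and $i$, one has $V_{\mu+k\alpha_i}=0$ when $|k|$ is large.
\end{thm}

Similarly, $V(e^{-s\Lambda_0}Y_{0,b}^{-s})$ is the simple module generated by a vector $w$ of weight $-s\Lambda_0$ with $x_j^-(z)w=0$ and $\phi_j^\pm(z)w=\psi(bqz)^{-s\delta_{j,0}}w$. Since $\psi(z^{-1})^{-1}=\psi(q^2z)$, its twist by $\omega$ is $V(e^{s\Lambda_0}Y_{0,b^{-1}}^s)$.

\subsection{Coproduct}

\begin{thm}[\cite{DI}, {\cite[Proposition 3.1 and Corollary 3.2]{H2}}]\label{coprod}
There is an algebra morphism $\Delta_u:\U\to(\U\otimes\U)((u))$ such that
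\begin{align*}
\Delta_u(x_i^+(z))&=x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(uz),\\
\Delta_u(x_i^-(z))&=x_i^-(z)\otimes\phi_i^+(uz)+1\otimes x_i^-(uz),\\
\Delta_u(\phi_i^\pm(z))&=\phi_i^\pm(z)\otimes\phi_i^\pm(uz),\qquad \Delta_u(k_h)=k_h\otimes k_h.
\end{align*}
\end{thm}

So $\U$ acts on $(V\otimes W)((u))$ for any modules $V$ and $W$. Let $\A\subset\CC((u))$ be the ring of rational functions regular at $u=1$. We say that $\Delta_D$ is \emph{well defined} on $V\otimes W$ if this action preserves $V\otimes W\otimes\A$. Reduction modulo $u-1$ then makes $V\otimes W$ a $\U$-module. This is the construction used in \cite[Section 3.1]{M}.

\section{Tensor product of $\ell$-highest and $\ell$-lowest weight modules}

We first prove that the action exists, and then find the vector representation as a submodule.

\subsection{Existence of the action}

\subsubsection{Main result}

\begin{thm}\label{main}
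Let $\ell\in I$, $s\geq1$ and $a,b\in\CC^*$ with $a/b\notin q^{-2-d_\ell-\NN}$. Then $\Delta_D$ is well defined on
$$V(e^{s\Lambda_\ell}Y_{\ell,a}^{s})\otimes V(e^{-s\Lambda_0}Y_{0,b}^{-s})$$
and makes it a $\U$-module. This module is integrable, and each $\U^{v,j}$ acts on it locally finitely.
\end{thm}

\subsubsection{Intermediary results}
Let $M$ be a finite-dimensional $\U_i$-module, and let $X^\pm\subset\mathrm{End}(M)$ be the span of the operators $x_{i,r}^\pm$, $r\in\ZZ$. By \eqref{hx}, the endomorphism $T^\pm=\pm[2]_q^{-1}\mathrm{ad}(h_{i,1})$ of $X^\pm$ sends $x_{i,r}^\pm$ to $x_{i,r+1}^\pm$. It is surjective, hence invertible. Let $\sigma^\pm(M)\subset\CC^*$ be its set of eigenvalues, and let $X_c^\pm$ be its generalized eigenspaces. The polynomial $p^\pm_M(z)=\det(1-zT^\pm)$ has its zeros over the points of $\sigma^\pm(M)$.

\begin{lem}\label{shift}
Let $p$ be either of the polynomials $p_M^+$, $p_M^-$. On $M$ we have:
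\begin{enumerate}
\item[(i)] $p_M^\pm(z)x_i^\pm(z)=0$;
\item[(ii)] $p(z)\phi_i^+(z)=p(z)\phi_i^-(z)$, and this series is a polynomial;
\item[(iii)] $X_c^-M_\gamma\subset M_{\gamma A_{i,c}^{-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), multiply $(1-zT^\pm)x_i^\pm(z)=0$ by the adjugate of $1-zT^\pm$.

By \eqref{xx}, the series $(\phi_i^+(z)-\phi_i^-(z))/(q-q^{-1})$ equals both $[x_i^+(z),x_{i,0}^-]$ and $[x_{i,0}^+,x_i^-(z)]$. So (i) gives the equality in (ii). Its left side has no negative power of $z$, and its right side has no power above $\deg p$.

By \eqref{hx}, $\mathrm{ad}(h_{j,m})$ acts on $X^-$ as $-\frac1m[mC_{ij}]_q(T^-)^m$. So its only eigenvalue on $X_c^-$ is $-\frac1m[mC_{ij}]_qc^m$. Since $h(ye)=[h,y]e+y(he)$, applying $y\in X_c^-$ adds this number to the generalized eigenvalue of $h_{j,m}$. It also multiplies that of $k_j$ by $q^{-C_{ij}}$. Now (iii) follows from \eqref{root}.
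\end{proof}

\begin{prop}\label{cone}
Let $V=V(e^{s\Lambda_\ell}Y_{\ell,a}^s)$ and $S_i=aq^{1+d(i,\ell)+\NN}$. For each $i\in I$, every vector of $V$ lies in a finite-dimensional $\U_i$-submodule $M$ with $\sigma^-(M)\subset S_i$.
\end{prop}

\begin{proof}
The sets $S_i$ satisfy
\begin{equation}\label{sets}
aq\in S_\ell,\qquad q^2S_i\subset S_i,\qquad qS_i\subset S_j\ \text{ if }C_{ij}=-1.
\end{equation}
Call $\gamma$ \emph{admissible} if each $\gamma_j$ is a rational function with no zero over a point outside $q^{-2}S_j$. By \eqref{sets}, the highest $\ell$-weight is admissible. If $\gamma$ is admissible and $c\in S_i$, then $\gamma A_{i,c}^{-1}$ is admissible. Indeed the only possible new zeros lie over $cq^2$ for $j=i$, and over $cq^{-1}$ for $C_{ij}=-1$.

Let $D_t$ be the span of the vectors $x^-_{j_1,r_1}\cdots x^-_{j_k,r_k}v$ with $k\leq t$. It is a finite sum of weight spaces, stable under $\U_q(\hat\Hlie)$ and the $x^+_{j,r}$. Assume that its $\ell$-weights are admissible, as is the case for $t=0$. Fix $i$, and let $M$ be the sum of the spaces $x^-_{i,r_1}\cdots x^-_{i,r_k}D_t$ with $k\geq0$. It is a $\U_i$-module by \eqref{hx} and \eqref{xx}, and it is finite-dimensional by Theorem \ref{integ}. Write $\sigma=\sigma^-(M)$. By Lemma \ref{shift}(iii), every $\ell$-weight of $M$ has the form
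\begin{equation}\label{form}
\gamma=\gamma^0A_{i,c_1}^{-1}\cdots A_{i,c_k}^{-1},\qquad \gamma^0\text{ admissible},\quad c_1,\dots,c_k\in\sigma.
\end{equation}

Suppose that some $c\in\sigma$ lies outside $S_i$. Replace $c$ by $cq^{-2m}$, where $m\geq0$ is the largest integer with $cq^{-2m}\in\sigma$. Such an $m$ exists because $\sigma$ is finite and $q$ is not a root of unity. By \eqref{sets} we now have
$$c\in\sigma,\qquad c\notin S_i,\qquad cq^{-2}\notin\sigma,\qquad cq^{-4}\notin\sigma.$$
As $X_c^-\neq0$, there is an $\ell$-weight $\gamma$ of $M$ with $X_c^-M_\gamma\neq0$. Then $\gamma'=\gamma A_{i,c}^{-1}$ is also an $\ell$-weight of $M$.

No factor in \eqref{form} has an $i$-th component vanishing over $cq^{-2}$. For $\gamma^0$ this is because $c\notin S_i$, and for the other factors it is because $cq^{-4}\notin\sigma$. So the pole of $(A_{i,c}^{-1})_i$ over $cq^{-2}$ is not cancelled, and it is a pole of $\gamma_i'$. But Lemma \ref{shift}(ii), applied to an $H$-eigenvector in $M_{\gamma'}$, shows that $p_M^-(z)\gamma_i'(z)$ is a polynomial. Hence $cq^{-2}\in\sigma$, a contradiction.

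Thus $\sigma\subset S_i$, and by \eqref{form} the $\ell$-weights of $M$ are admissible. The sum over $i$ of these modules $M$ contains $D_{t+1}$, so the induction continues. Every vector of $V$ lies in some $D_t$, and the result follows.
\end{proof}

\begin{lem}\label{crit}
Let $V$ and $W$ be $\U$-modules. Suppose that for all $i\in I$, $e\in V$ and $e'\in W$ there are finite-dimensional $\U_i$-submodules $M\ni e$ and $N\ni e'$ with $\sigma^-(M)\cap\sigma^+(N)=\emptyset$. Then $\Delta_D$ is well defined on $V\otimes W$.
\end{lem}

\begin{proof}
The polynomials $P=p_M^-$ and $Q=p_N^+$ are coprime. So the resultant $R(u)$ of $P(z)$ and $Q(uz)$ with respect to $z$ satisfies $R(1)\neq0$ and
$$R(u)=f(z,u)P(z)+g(z,u)Q(uz)\qquad\text{with } f,g\in\CC[z,u].$$
(Take $R=1$ if $P=Q=1$.) By Lemma \ref{shift}(i), we have on $M\otimes N$
\begin{align*}
R(u)\,\phi_i^-(z)\otimes x_i^+(uz)&=f(z,u)\,\big(P(z)\phi_i^-(z)\big)\otimes x_i^+(uz),\\
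R(u)\,x_i^-(z)\otimes\phi_i^+(uz)&=g(z,u)\,x_i^-(z)\otimes\big(Q(uz)\phi_i^+(uz)\big).
\end{align*}
By Lemma \ref{shift}(ii), the two series in large parentheses are polynomials. So each coefficient of $z^r$ on the right is a Laurent polynomial in $u$. Hence $\Delta_u(x_{i,r}^\pm)$ acts on $M\otimes N$ by a matrix with entries in $R(u)^{-1}\CC[u^{\pm1}]\subset\A$. The other generators act by Laurent polynomials in $u$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
Let $V$ and $W$ be the two factors, and fix $i$. Twisting by $\omega$ turns $T^+$ into $(T^-)^{-1}$. Apply Proposition \ref{cone} to $V$ and to the twist of $W$. It shows that any two vectors of $V$ and $W$ lie in finite-dimensional $\U_i$-submodules $M$ and $N$ with
$$\sigma^-(M)\subset aq^{1+d(i,\ell)+\NN},\qquad \sigma^+(N)\subset bq^{-1-d(i,0)-\NN}.$$
A common point of these two sets would give
$$a/b\in q^{-2-d(i,\ell)-d(i,0)-\NN}\subset q^{-2-d_\ell-\NN},$$
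by the triangle inequality. This is excluded, so Lemma \ref{crit} gives the module structure.

Each $M\otimes N$ is a finite-dimensional $\U_i$-submodule, so the module is integrable. Finally, fix $j\in I$ and $m\in\NN$, and consider the weights of $V$ in $s\Lambda_\ell-m\alpha_j-\sum_{i\neq j}\NN\alpha_i$. This set is bounded above and stable under the finite Weyl group of $I\setminus\{j\}$, so it is finite. Hence $V$ is a sum of finite-dimensional $\U^{v,j}$-modules, and so is $W$ by $\omega$. The formulas of Theorem \ref{coprod} show that the tensor product of two such submodules is stable under $\U^{v,j}$. \qed

\subsection{The vector representation}
Every module considered from now on is a sum of weight spaces, and a sum of finite-dimensional $\U_i$-modules for each $i$. By Lemma \ref{shift}(ii), $\phi_i^+(z)$ and $\phi_i^-(z)$ act on an $H$-eigenvector by the two expansions of one rational function. If a rational function $f$ is regular over $c$, then for either expansion
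\begin{equation}\label{eval}
f(z)\delta(cuz)\big|_{u=1}=f(uz)\delta(cz)\big|_{u=1}=f(c^{-1})\delta(cz).
\end{equation}

For $m\in\ZZ$ put $\gamma^{m,a}=Y_{m,aq^{m-1}}Y_{m-1,aq^m}^{-1}$. Its components are $\psi(aq^mz)$ at the node $m$, $\psi(aq^{m+1}z)^{-1}$ at the node $m-1$, and $1$ elsewhere. By \eqref{root}, $\gamma^{m+1,a}=\gamma^{m,a}A_{m,aq^m}^{-1}$.

\begin{prop}\label{vect}
The submodule $V_a$ of $V(e^{\Lambda_1}Y_{1,a})\otimes V(e^{-\Lambda_0}Y_{0,aq}^{-1})$ generated by $e_1=v\otimes w$ has a basis $(e_m)_{m\in\ZZ}$ such that
\begin{gather*}
\phi_i^\pm(z)e_m=\gamma_i^{m,a}(z)e_m,\\
x_i^+(z)e_m=\delta_{i,m-1}\,\delta(aq^{m-1}z)e_{m-1},\qquad
x_i^-(z)e_m=\delta_{i,m}\,\delta(aq^mz)e_{m+1}.
\end{gather*}
\end{prop}

This is \cite[Proposition 3.8]{M}. The case $\ell=n$ follows by the diagram automorphism $i\mapsto-i$. The proof uses the following lemma and its mirror image under $\omega$.

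\begin{lem}\label{step}
Let $e$ be a weight vector and an $H$-eigenvector of $\ell$-weight $\gamma$, with $x_i^+(z)e=0$.
\begin{enumerate}
\item[(i)] If $\gamma_i=1$, then $x_i^-(z)e=0$.
\item[(ii)] If $\gamma_i=\psi(cz)$, then $e'=x_{i,0}^-e$ is a nonzero $H$-eigenvector of $\ell$-weight $\gamma A_{i,c}^{-1}$, and
$$x_i^-(z)e=\delta(cz)e',\qquad x_i^+(z)e'=\delta(cz)e,\qquad x_i^-(z)e'=0.$$
\end{enumerate}
\end{lem}

\begin{proof}
By integrability, $x_{i,0}^+$ is injective on vectors of weight $\mu$ when $\mu(h_i)<0$. In case (i) it kills $x_{i,r}^-e$ by \eqref{xx}, so this vector is zero.

The two expansions of $\psi(cz)$ differ by $(q-q^{-1})\delta(cz)$. So in case (ii) we have $x_{i,r}^+x_{i,r'}^-e=c^{r+r'}e$. This gives $e'\neq0$ and the second formula. It also shows that $x_{i,0}^+$ kills $x_{i,r}^-e-c^re'$, which gives the first formula. By \eqref{hx} and \eqref{root}, $e'$ is then an eigenvector of $\ell$-weight $\gamma A_{i,c}^{-1}$. The $i$-th component of this $\ell$-weight is $\psi(cq^2z)^{-1}$, whose two expansions differ by $-(q-q^{-1})\delta(cz)$. Hence $x_{i,0}^+x_{i,r}^-e'=x_{i,r}^-e-c^re'=0$, which gives the third formula.
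\end{proof}

\begin{proof}[Proof of Proposition \ref{vect}]
The tensor product exists by Theorem \ref{main}. Put $v'=x_{1,0}^-v$ and $w'=x_{0,0}^+w$. Lemma \ref{step} and its mirror image, applied to $v$ and $w$, give
$$x_i^-(z)e_1=\delta_{i,1}\delta(aqz)\,v'\otimes w,\qquad x_i^+(z)e_1=\delta_{i,0}\delta(az)\,v\otimes w'.$$
Moreover $x_0^+(z)v'=0$ and $\phi_0^-(z)v'=\psi(aq^2z)v'$. By \eqref{eval},
$$x_0^+(z)(v'\otimes w)=\psi(q^2)\delta(az)\,v'\otimes w'=0.$$
Since $x_0^+(z)$ commutes with $x_1^-(z')$, the following holds for $m=1$: the vector $e_m$ is an eigenvector of $\ell$-weight $\gamma^{m,a}$, and
\begin{equation}\label{hyp}
x_i^+(z)e_m=0\ \text{ for }i\neq m-1,\qquad x_m^-(z')x_{m-1}^+(z)e_m=0.
\end{equation}

Assume this for some $m\geq1$. Lemma \ref{step} gives $x_i^-(z)e_m=0$ for $i\neq m-1,m$. It also gives an eigenvector $e_{m+1}=x_{m,0}^-e_m$ of $\ell$-weight $\gamma^{m+1,a}$, with the stated values of $x_m^-(z)e_m$ and $x_m^\pm(z)e_{m+1}$. For $i\neq m$ we get $x_i^+(z)e_{m+1}=x_{m,0}^-x_i^+(z)e_m=0$ from \eqref{hyp}. Since $n\geq2$, the node $m+1$ differs from $m-1$ and $m$, so
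$$x_{m+1}^-(z')x_m^+(z)e_{m+1}=\delta(aq^mz)\,x_{m+1}^-(z')e_m=0.$$
Thus \eqref{hyp} holds for $m+1$.

The mirror induction starts from $x_i^-(z)e_1=0$ for $i\neq1$ and $x_0^+(z)x_1^-(z')e_1=0$. It gives the vectors $e_{m-1}=x_{m-1,0}^+e_m$ for $m\leq1$ and the remaining formulas. The $e_m$ are nonzero and have distinct weights, so they form a basis.
\end{proof}

\section{Tensor products of vector representations}

\subsection{Main result}
Let $e$ be a vector of weight $\mu$ in an integrable module. It is \emph{$i$-extremal} if $x_{i,0}^\pm e=0$ whenever $\pm\mu(h_i)\geq0$. In that case $\mathsf S_ie$ denotes the divided power $(x_{i,0}^\mp)^{(\pm\mu(h_i))}$ applied to $e$. The vector $e$ is \emph{extremal} if every $\mathsf S_{i_1}\cdots\mathsf S_{i_l}e$, $l\geq0$, is $i$-extremal for all $i$ \cite{K}.

An \emph{extremal loop weight module} is an integrable module which is generated by an extremal $\ell$-weight vector, and on which each $\U^{v,j}$ acts locally finitely \cite{H3}. A module is \emph{thin} if $\U_q(\hat\Hlie)$ acts diagonally with simple joint spectrum.

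\begin{thm}\label{generic}
Let $k\geq1$ and $a_1,\dots,a_k\in\CC^*$. Suppose that, for $p\neq t$, the ratio $a_p/a_t$ lies neither in $q^{(n+1)\ZZ}$ nor in $q^{\pm2+(n+1)\ZZ}$. Then $V_{a_1}\otimes\cdots\otimes V_{a_k}$ is an irreducible and thin extremal loop weight module of $\ell$-weight
$$e^{k(\Lambda_1-\Lambda_0)}\prod_{p=1}^kY_{1,a_p}Y_{0,a_pq}^{-1}.$$
\end{thm}

The next two steps follow \cite{FJMM} and \cite[Section 4.2]{M}. The last step replaces a computation made in \cite{M}.

\subsection{Existence of the action}
Put $R_{p,i}=a_pq^{i+(n+1)\ZZ}$. The poles of $\gamma_i^{m,a_t}$ lie over $R_{t,i}$, and its zeros lie over $q^{\pm2}R_{t,i}$. So the hypothesis implies that
\begin{equation}\label{unit}
\gamma_i^{m,a_t}\text{ is finite and nonzero over }R_{p,i}\text{ for }p\neq t.
\end{equation}

For $J=(m_1,\dots,m_k)\in\ZZ^k$, let $e_J=e_{m_1}\otimes\cdots\otimes e_{m_k}$. Let $\varepsilon_p$ be the $p$-th unit vector of $\ZZ^k$. We claim that the action exists, that $e_J$ is an eigenvector of $\ell$-weight $\prod_p\gamma^{m_p,a_p}$, and that
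\begin{equation}\label{act}
\begin{aligned}
x_i^-(z)e_J&=\sum_{p:\ m_p\equiv i}\lambda^-_{J,p}\,\delta(a_pq^{m_p}z)\,e_{J+\varepsilon_p},\\
x_i^+(z)e_J&=\sum_{p:\ m_p\equiv i+1}\lambda^+_{J,p}\,\delta(a_pq^{m_p-1}z)\,e_{J-\varepsilon_p}.
\end{aligned}
\end{equation}
Here $\lambda^-_{J,p}$ is the value of $\prod_{t>p}\gamma_i^{m_t,a_t}$ over $a_pq^{m_p}$, and $\lambda^+_{J,p}$ is the value of $\prod_{t<p}\gamma_i^{m_t,a_t}$ over $a_pq^{m_p-1}$. These numbers are nonzero by \eqref{unit}.

For $k=1$ the claim is Proposition \ref{vect}. Assume it for $k-1$ factors. By \eqref{act}, every vector of their product lies in a finite-dimensional $\U_i$-submodule $M$ with $\sigma^-(M)\subset\bigcup_{p<k}R_{p,i}$. Every vector of $V_{a_k}$ lies in a finite-dimensional $\U_i$-submodule $N$ with $\sigma^+(N)\subset R_{k,i}$. These sets are disjoint, so Lemma \ref{crit} applies, and \eqref{eval} gives \eqref{act} for $k$ factors.

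Under $\U^{v,j}$ no entry of $J$ moves between an integer $m\equiv j$ and $m+1$. So each entry stays in an interval of $n+1$ integers. Hence each $\U^{v,j}$ acts locally finitely, and the module is integrable.

\subsection{Thinness and irreducibility}
Fix $p$. By \eqref{unit}, the component at the node $m$ of the $\ell$-weight of $e_J$ has a pole over $a_pq^m$ exactly when $m\in\{m_p-1,m_p\}$. So the $\ell$-weight determines $J$, and the module is thin.

It follows that a submodule is spanned by the $e_J$ it contains. By \eqref{act}, if it contains $e_J$ then it contains every $e_{J\pm\varepsilon_p}$. So the module is irreducible.

\subsection{Extremality}
For $j\in I$, let $F_j$ be the span of the $e_J$ whose entries are all congruent to $j$. Its weights take the value $k$ on $h_j$, the value $-k$ on $h_{j-1}$, and $0$ on the other coroots. By \eqref{act}, $x_{i,0}^+F_j=0$ for $i\neq j-1$, and $x_{i,0}^-F_j=0$ for $i\neq j$. So every weight vector in $F_j$ is $i$-extremal for all $i$.

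The operator $(x_{j,0}^-)^k$ raises each of the $k$ entries once, so $\mathsf S_j$ sends weight vectors of $F_j$ into $F_{j+1}$. Likewise $\mathsf S_{j-1}$ sends them into $F_{j-1}$, and the other $\mathsf S_i$ fix them. Hence $e_{(1,\dots,1)}$ is extremal. It has the stated $\ell$-weight, and it generates the module by irreducibility. This proves Theorem \ref{generic}. \qed

\section{Further developments}

The proof that $\Delta_D$ is well defined in Theorem \ref{main} uses the highest $\ell$-weight only through the position of its zeros. It uses the Cartan matrix only through the fact that it is simply laced. Theorems \ref{integ} and \ref{coprod} are proved in the cited works for every simply laced diagram and every dominant monomial.

So consider a connected simply laced diagram, a simple module of highest $\ell$-weight $\prod_pY_{\ell_p,a_p}$, and a simple module of lowest $\ell$-weight $\prod_tY_{j_t,b_t}^{-1}$. Proposition \ref{cone} holds with $S_i=\bigcup_pa_pq^{1+d(i,\ell_p)+\NN}$, by the same proof. Hence $\Delta_D$ is well defined on the tensor product as soon as
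$$a_p/b_t\notin q^{-2-d(\ell_p,j_t)-\NN}\qquad\text{for all }p,t.$$
This includes the tensor product of type $D_4$ considered in \cite[Section 6]{M}.

\end{document}
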